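\documentclass[preprint,aps,pra]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amssymb,amsmath}
\usepackage[hypertexnames=false]{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Quantum Bubbles of Arbitrary Shape and Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Radiofrequency (rf) dressing confines ultracold atoms to spheroidal shells, and
special designs exist for tori. We prove that one static field and one
single-frequency rf field, with all currents outside the vacuum cell, can confine
atoms to any compact analytic surface, including surfaces of any genus, knotted
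tori and M\"obius strips. To any desired accuracy, the shell has uniform thickness
and carries a freely chosen surface potential, in microgravity or on Earth.
Shells that enclose other shells are given an arbitrarily small pinhole. The result
holds for the full spin dynamics with linear Zeeman coupling and quasistatic
fields. It follows that such traps can reproduce the low-lying spectrum of every
closed Riemannian surface.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The range of geometries in which ultracold atoms can be held has widened steadily
in the twenty-five years since Zobay and Garraway proposed trapping them on the
resonant surface of an rf field~\cite{Zobay}. Bubbles of ultracold gas have been
made in this way in orbit~\cite{Carollo}, and shell-shaped condensates have been
proposed and observed in immiscible mixtures~\cite{Wolf,Jia}. In their perspective
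on the field, Lundblad \emph{et al.}~\cite{Lundblad} compare these two techniques
and set the goal of controlling superfluids on open and closed curved manifolds.
They call for coil designs that remove the residual inhomogeneities, and they ask
whether bubble physics can be extended to nested tori, M\"obius strips and
lattices on bubbles.

By a \emph{bubble} we will mean a thin layer of atoms around any compact surface,
with or without an edge. The layer is described by the shape of the surface, its
thickness, and the potential felt by atoms moving along it. It is not obvious that
these can be chosen independently. The wires must stay outside the vacuum cell, so
each component of the magnetic field is a harmonic function, and the field inside
a closed shell is fixed by its values on the shell.

Here we show that a single dressing frequency nevertheless gives enough freedom.
Section~\ref{sec:motivation} reviews the existing designs and states the results.
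In section~\ref{sec:fields} we construct fields for a class of polynomial
potentials, and in section~\ref{sec:surfaces} we show that this class contains a
trap for each surface. Section~\ref{sec:shapes} gives explicit examples and treats
nested shells and abstract geometries. Section~\ref{sec:conclusion} discusses the
limitations and open questions.

\section{Motivation for cold atom bubbles of general shape}
\label{sec:motivation}

Thin shells are very sensitive to inhomogeneity. For $^{87}$Rb on a surface of
radius $R=10~\mu$m, the kinetic energy scale $\hbar^2/MR^2$ corresponds to about
1~Hz. With a transverse trap frequency of 1~kHz, a variation of one per cent in
that frequency already changes the zero-point energy by 5~Hz. Even a slightly
anisotropic bubble can therefore lose its thin-shell limit~\cite{Biral}.
Curvature adds a geometric potential~\cite{daCosta,Moller}, and variations of the
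thickness also modulate the two-dimensional interaction strength.

Existing designs deal with particular shapes. A gradient of the rf coupling can
cancel gravity, and has been used to fill about half of a
spheroid~\cite{Guo,Cassus}. To correct the remaining inhomogeneities, Dubessy and
Perrin suggest patterned light or additional frequencies~\cite{Dubessy}. A dressed
ring quadrupole gives a hollow torus, with a flat floor when the torus is
thin~\cite{Fernholz}, and rf multipoles turn it into ring lattices~\cite{Gentile}.
Optical schemes have been proposed for toroidal and trefoil shells~\cite{Haber},
and for lattices with the connectivity of a torus or a surface of higher
genus~\cite{Kim}. M\"obius lattices have been proposed using a synthetic
dimension~\cite{Boada}. It has long been recognised that the effective field of a
dressed atom need not obey Maxwell's equations~\cite{Lesanovsky}, but we know of no
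earlier construction for a general surface.

We set $\hbar=M=1$ and express magnetic fields as Larmor frequencies. An atom of
spin $F>0$ moves in a ball $\mathcal C$ (the cell, with Dirichlet walls) under
\begin{equation}
H(t)=-\tfrac12\nabla^2+U_g(\mathbf r)
+\mathbf F\cdot\left[\mathbf B_0(\mathbf r)
+\re\left(\nabla\psi(\mathbf r)\,e^{i\omega t}\right)\right].
\label{eq:H}
\end{equation}
The gravitational potential $U_g$ is any linear function, possibly zero. We require
$\mathbf B_0$ and $\nabla\psi$ to be gradients of harmonic polynomials. They are
then finite sums of interior multipoles, obey the quasistatic Maxwell equations,
and can be produced by currents on a sphere outside the cell.

We call a potential \emph{admissible} if it has the form
\begin{equation}
V=u+b^2+d^2,\qquad \nabla^2u=\nabla^2b=0,\qquad \nabla^2d=\text{const},
\label{eq:V}
\end{equation}
with real polynomials $u,b,d$. Physically, $u$ is a modulation of the Rabi
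coupling, $b$ is the out-of-phase part of the coupling, and $d$ is the detuning.
We write $H_V=-\frac12\nabla^2+V$, and let $|m\rangle$ be an eigenstate of $F_x$
with eigenvalue $m>0$. Norms without a subscript are $L^2$ norms.

\begin{theorem}
\label{th:fields}
Let $V$ be admissible. For all large Rabi frequencies $\Omega$, and all $\omega$
large enough compared with $\Omega$, there are fields of the above kind for which
the propagator $\mathcal U(t)$ of Eq.~\eqref{eq:H} obeys
\begin{multline}
\left\|\mathcal U(t)\Psi|m\rangle
-e^{-im\Omega t}e^{-i\omega tF_z}\left(e^{-iH_Vt}\Psi\right)|m\rangle\right\|\\
\le(1+|t|)\left(C\Omega^{-1/2}+C_\Omega\,\omega^{-1/2}\right)\|\Psi\|_{H^2}
\label{eq:bound}
\end{multline}
for all $t$ and all $\Psi\in H^2\cap H^1_0(\mathcal C)$. Here $C$ is independent of
$\Omega$ and $\omega$, and $C_\Omega$ is independent of $\omega$. Neither the static
field nor the rf coupling vanishes anywhere in the cell.
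\end{theorem}

A \emph{surface} $\Sigma\subset\mathcal C$ will be a finite disjoint union of
compact connected components. Each is either a closed real-analytic surface or a
smoothly bounded piece of a larger embedded real-analytic surface, and need not be
orientable. Every smooth compact surface is arbitrarily close to one of these.
We call $\Sigma$ \emph{unnested} if no closed component encloses another component.
Points near $\Sigma$ are labelled by their foot point $s$ and normal distance $n$.
On a one-sided surface the sign of $n$ is defined only locally.

Given a continuous function $U$ on $\Sigma$, the target Hamiltonian is
\begin{equation}
H_\Sigma=-\tfrac12\nabla_\Sigma^2+U,
\end{equation}
with Dirichlet conditions on any edge and eigenvalues $E_1\le E_2\le\cdots$. For a
transverse trap frequency $\lambda\nu(s)$ the transverse ground state is
\begin{equation}
\varphi=(\lambda\nu/\pi)^{1/4}e^{-\lambda\nu n^2/2}.
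\end{equation}
For $\gamma\ge0$, the Gross--Pitaevskii energies in a neighbourhood $\mathcal T$ of
$\Sigma$ and on $\Sigma$ itself are
\begin{align}
\mathcal E_{\mathcal T}&=\inf_{\|\Psi\|=1}\int_{\mathcal T}
\left(\tfrac12|\nabla\Psi|^2+V|\Psi|^2
+\frac{\gamma}{2\sqrt\lambda}|\Psi|^4\right),\\
\mathcal E_\Sigma&=\inf_{\|\chi\|=1}\int_\Sigma
\left(\tfrac12|\nabla_\Sigma\chi|^2+U|\chi|^2
+\frac\gamma2\sqrt{\frac{\nu}{2\pi}}\,|\chi|^4\right),
\end{align}
both with Dirichlet conditions. Our main result is the following.

\begin{theorem}
\label{th:main}
Let $\Sigma$ be any unnested surface, and fix $U$, $\gamma$, an integer $N$ and a
tolerance $\eta>0$. There are an admissible potential $V$, a thin tubular
neighbourhood $\mathcal T$ of $\Sigma$, a function $\nu>0$ and a number
$\lambda>1/\eta$ with the following properties.
\begin{enumerate}
\item[(a)] On each component of $\Sigma$, $\max\nu\le(1+\eta)\min\nu$. The values
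of $V$ on the boundary of the tube around that component exceed those on the
component by at least $1/\eta$.
\item[(b)] The first $N$ Dirichlet eigenvalues of $H_V$ in $\mathcal T$ are within
$\eta$ of $E_1,\dots,E_N$.
\item[(c)] There are orthonormal eigenfunctions $\chi_1,\dots,\chi_N$ of $H_\Sigma$
and functions $\Psi_j\in C_c^\infty(\mathcal T)$ such that
$\|\Psi_j-\chi_j\varphi\|\le\eta$ and $\|(H_V-E_j)\Psi_j\|\le\eta$.
\item[(d)] $|\mathcal E_{\mathcal T}-\mathcal E_\Sigma|\le\eta$.
\end{enumerate}
\end{theorem}

In (c), $\chi_j\varphi$ is set to zero outside the part of the tube over $\Sigma$.
Properties (a) and (b) describe a deep well with the right levels. Property (d)
gives a two-dimensional coupling that is uniform, within the tolerance, on each
component. Property (c) needs no wall at the boundary of $\mathcal T$, and implies
$\|e^{-iH_Vt}\Psi_j-e^{-iE_jt}\Psi_j\|\le\eta|t|$ in the whole cell. Together with
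Theorem~\ref{th:fields}, it shows that the exact evolution under Eq.~\eqref{eq:H}
follows $H_\Sigma$, on any finite number of modes and for any finite time, as
closely as we wish. The choice $U=0$ gives a homogeneous gas, with gravity and the
geometric potential cancelled. A choice of $U$ with an array of wells gives a
lattice on the bubble.

\section{Quantum bubbles via a single dressing frequency}
\label{sec:fields}

We prove Theorem~\ref{th:fields} by first choosing the effective field
$\mathbf h$ in the rotating frame. Replacing $d$ by $-d$ if necessary, we may take
$\nabla^2d\ge0$. We set
\begin{equation}
h_x=\Omega+\frac{u-U_g}{m},\qquad
h_y=\sqrt{\frac{2\Omega}{m}}\,b,\qquad
h_z=\sqrt{\frac{2\Omega}{m}}\,d .
\label{eq:h}
\end{equation}
The term $-U_g/m$ cancels gravity by a coupling gradient, as in Ref.~\cite{Guo}.

The static field is of Ioffe--Pritchard type,
\begin{equation}
\mathbf B_0=\omega\,\mathbf e_z+\sqrt\omega\,\kappa\,(x,-y,0)+\nabla v,
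\qquad 2\kappa^2=\nabla^2h_z .
\label{eq:B0}
\end{equation}
The polynomial $P=h_z-\kappa^2(x^2+y^2)/2$ is harmonic. We take
$v=\int_0^zP\,\dd z+v_0(x,y)$, where the polynomial $v_0$ solves
$(\partial_x^2+\partial_y^2)v_0=-\partial_zP|_{z=0}$. Then $v$ is harmonic and
$\partial_zv=P$.

For the rf field, let $\zeta=x+iy$ and regard the harmonic polynomial
$\beta=h_x+ih_y$ as a polynomial in $\zeta,\bar\zeta,z$. We take
\begin{equation}
\psi=\int_0^{\bar\zeta}\beta\,\dd\bar\zeta+\psi_0(\zeta,z),\qquad
\partial_z^2\psi_0=-4\,\partial_\zeta\beta\big|_{\bar\zeta=0}.
\label{eq:psi}
\end{equation}
Since $\nabla^2=4\partial_\zeta\partial_{\bar\zeta}+\partial_z^2$, this is harmonic,
and $\frac12(\partial_x+i\partial_y)\psi=\beta$.

We use the following observation twice. Let
$\mathbf X=L\mathbf e+\sqrt L\,\mathbf X_1+\mathbf X_0$, where $\mathbf e$ is a
constant unit vector and the fields $\mathbf X_1\perp\mathbf e$ and $\mathbf X_0$
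are smooth on the closed cell. For large $L$,
\begin{equation}
|\mathbf X|=L+\mathbf e\cdot\mathbf X_0+\tfrac12|\mathbf X_1|^2+O(L^{-1/2}).
\label{eq:tilt}
\end{equation}
The shortest rotation from $\mathbf e$ to $\mathbf X/|\mathbf X|$ is represented by
a unitary matrix $R(\mathbf r)$ with
$R^\dagger(\mathbf F\cdot\mathbf X)R=|\mathbf X|\,\mathbf F\cdot\mathbf e$, and
$R-1$ is $O(L^{-1/2})$ in $C^2$. Conjugation by $R$ therefore changes the kinetic
energy by an operator of norm $O(L^{-1/2})$ from $H^1$ to $L^2$.

We apply this first to $\mathbf h$, with $L=\Omega$, and call the rotation
$R_\Omega$. Equation~\eqref{eq:tilt} gives
$m|\mathbf h|+U_g=m\Omega+V+O(\Omega^{-1/2})$. The $H^2$ norm of $e^{-iH_Vt}\Psi$ is
at most $C\|\Psi\|_{H^2}$ at all times, because $\|H_V\Psi\|$ is conserved. Hence
\begin{equation}
\Xi(t)=e^{-im\Omega t}R_\Omega\left(e^{-iH_Vt}\Psi\right)|m\rangle
\end{equation}
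solves the Schr\"odinger equation for
$H_{\rm rw}=-\frac12\nabla^2+U_g+\mathbf F\cdot\mathbf h$, up to a residual of norm
at most $C\Omega^{-1/2}\|\Psi\|_{H^2}$.

We apply it next to $\mathbf B_0$, with $L=\omega$ and $\Omega$ fixed, and call the
rotation $R_\omega$. Now $|\mathbf B_0|=\omega+h_z+O(\omega^{-1/2})$. After the
transformation $R_\omega e^{-i\omega tF_z}$, the Hamiltonian~\eqref{eq:H} becomes
\begin{equation}
H_{\rm rw}+Y'(\omega t)+O(\omega^{-1/2}),
\end{equation}
with the remainder measured from $H^1$ to $L^2$. Here Eq.~\eqref{eq:psi} makes the
time average of the rf term equal to $h_xF_x+h_yF_y$. The rest of that term has zero
mean, so it is the derivative $Y'$ of a periodic matrix function $Y$ which is
polynomial in $\mathbf r$. Consider
\begin{equation}
R_\omega e^{-i\omega tF_z}\left[1-i\omega^{-1}Y(\omega t)\right]\Xi(t).
\end{equation}
The time derivative of $Y$ cancels $Y'$. This function therefore solves the exact
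equation up to a residual of norm at most
$(C\Omega^{-1/2}+C_\Omega\omega^{-1/2})\|\Psi\|_{H^2}$. It differs from the
comparison function in Eq.~\eqref{eq:bound} by an amount of the same order, and
Duhamel's formula gives the bound. Finally, $|\mathbf B_0|\ge\omega/2$ for large
$\omega$, and the coupling differs by $O(\omega^{-1/2})$ from
$|\beta|\ge\Omega/2$. \done

\section{Quantum bubbles via harmonic approximation}
\label{sec:surfaces}

To prove Theorem~\ref{th:main} we build a trap from functions that are harmonic
near the surface and in the region it encloses, and then replace them by
polynomials. Enciso and Peralta-Salas used this local-to-global strategy to
prescribe level sets of solutions of elliptic equations~\cite{Enciso}. A bubble
also requires control of the depth and thickness, which the following lemma
provides.

\begin{lemma}
\label{lem:valley}
Let $\Sigma'$ be a connected surface and $\eta>0$. On a neighbourhood of $\Sigma'$
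and of the region it encloses, if any, there are real functions with
$\nabla^2u_2=\nabla^2b=0$ and $\nabla^2d=1$ such that
\begin{equation}
V_2\equiv u_2+b^2+d^2=\tfrac12\nu(s)^2n^2+O(n^3),
\label{eq:valley}
\end{equation}
where $\nu>0$ is analytic and $\max\nu\le(1+\eta)\min\nu$. If $\Sigma'$ has an
edge, then $\nu=1$.
\end{lemma}

\subsection{Open and one-sided surfaces}

A surface with an edge retracts onto a graph, so its complexified normal bundle is
trivial. There is thus a continuous complex vector field $\mathbf Q$ on $\Sigma'$
with $\mathbf n\cdot\mathbf Q\neq0$, where $\mathbf n$ is either unit normal. By the
Weierstrass theorem we may take $\mathbf Q$ to be polynomial. We solve for
$Z=d+ib$ the Cauchy problem
\begin{equation}
\nabla^2Z=1,\qquad Z|_{\Sigma'}=0,\qquad
\mathbf n\cdot\nabla Z|_{\Sigma'}
=\frac{\mathbf n\cdot\mathbf Q}{\sqrt2\,|\mathbf n\cdot\mathbf Q|}.
\end{equation}
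The last condition does not depend on the sign of $\mathbf n$. The
Cauchy--Kovalevskaya theorem gives local analytic solutions, which by uniqueness
join into one solution near $\Sigma'$. With $u_2=0$ we have
$V_2=|Z|^2=n^2/2+O(n^3)$, as required.

On a M\"obius strip the detuning alone could not provide the confinement, since a
real normal gradient would have to vanish somewhere. Here the confinement passes
continuously between the detuning and the rf phase as one goes around the strip.

\subsection{Closed surfaces}

Now let $\Sigma'$ bound a domain $D$, with $n$ increasing outwards. Cauchy data can
no longer be chosen freely, because there must be no sources in $D$. The natural
detuning is the solution of
\begin{equation}
\nabla^2w=1\ \text{in }D,\qquad w|_{\Sigma'}=0 .
\end{equation}
Its normal derivative $w_n$ is positive by Hopf's lemma, but is generally not
constant. We make up the deficit with a rapidly oscillating function $b$, an idea
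borrowed from Nash's embedding construction~\cite{Nash}.

We identify functions on $\Sigma'$ with their harmonic extensions to $D$, and write
$\Lambda f=\partial_nf$ for the Dirichlet-to-Neumann map. Let
\begin{equation}
\Gamma(f,g)=f\Lambda g+g\Lambda f-\Lambda(fg).
\end{equation}
Equivalently, $\Gamma(f,g)$ is the normal derivative of the function that vanishes
on $\Sigma'$ and has Laplacian $2\nabla f\cdot\nabla g$ in $D$. We put $d=w+p$ with
$p$ harmonic, and choose the harmonic function $u_2$ to equal $-b^2-p^2$ on
$\Sigma'$. Then $V_2$ vanishes on $\Sigma'$, and so does its normal derivative if
\begin{equation}
2w_np+\Gamma(p,p)+\Gamma(b,b)=0 .
\label{eq:fixed}
\end{equation}
In that case Eq.~\eqref{eq:valley} holds with
\begin{equation}
\nu^2=\nabla^2V_2\big|_{\Sigma'}=2\left(|\nabla b|^2+|\nabla d|^2+p\right).
\label{eq:nu}
\end{equation}

\emph{Choice of $b$.} Let $\mu=\max w_n$ and let $\epsilon>0$ be small. Take a Morse
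function $S$ on $\Sigma'$. Since $\Sigma'$ is connected, a diffeomorphism moves its
finitely many critical points into the nonempty open set where
$\mu^2-w_n^2<\epsilon$. We can then choose a smooth real amplitude $a$, vanishing on
that set, such that
\begin{equation}
\left|a^2|\nabla_\Sigma S|^2+w_n^2-\mu^2\right|\le2\epsilon .
\label{eq:a}
\end{equation}
For large $k$ we define $f=k^{-1}ae^{ikS}$ and $b=\re f$ on $\Sigma'$.

The map $\Lambda$ is a classical pseudodifferential operator of order one with
principal symbol $|\xi|$~\cite{Lee}. For such an operator, and any smooth amplitude
$a$ on whose support $\nabla_\Sigma S\ne0$,
\begin{equation}
\Lambda\left(ae^{ikS}\right)=e^{ikS}\left(k|\nabla_\Sigma S|\,a+O(1)\right),
\label{eq:symbol}
\end{equation}
where $O(1)$ is bounded in every $C^j$ norm as $k\to\infty$~\cite{Hormander}. The
normal and tangential derivatives of $b$ are therefore in quadrature, and
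\begin{equation}
|\nabla b|^2=a^2|\nabla_\Sigma S|^2+O(k^{-1})\quad\text{on }\Sigma'.
\label{eq:gradb}
\end{equation}
Applying Eq.~\eqref{eq:symbol} also to $a^2e^{2ikS}$ shows that the leading terms of
$\Gamma(f,f)$ cancel. In the same notation,
\begin{equation}
\Gamma(f,f)=k^{-2}e^{2ikS}\,O(1),\qquad \Gamma(f,\bar f)=k^{-1}O(1).
\end{equation}
We introduce the weighted H\"older norm
$\|g\|_*=\sum_{j=1}^3k^{1-j}\|g\|_{C^{j,1/2}(\Sigma')}$. Since
$\Gamma(b,b)=\frac12\re\Gamma(f,f)+\frac12\Gamma(f,\bar f)$, we obtain
\begin{equation}
\|\Gamma(b,b)\|_*\le Ck^{-1/2}.
\label{eq:small}
\end{equation}
For each $k$ we now replace the boundary values of $b$ by a polynomial, so close in
$C^4(\Sigma')$ that Eqs.~\eqref{eq:gradb} and~\eqref{eq:small} still hold. The
harmonic function $b$ is then analytic up to the boundary.

\emph{Solution for $p$.} Schauder estimates~\cite{Gilbarg}, applied to the second
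description of $\Gamma$, give for $j=1,2,3$
\begin{equation}
\|\Gamma(g_1,g_2)\|_{C^{j,1/2}}
\le C\|\nabla g_1\cdot\nabla g_2\|_{C^{j-1,1/2}(\bar D)}
\le C\sum_{i=1}^{j}\|g_1\|_{C^{i,1/2}}\|g_2\|_{C^{j+1-i,1/2}} .
\end{equation}
The weights multiply correctly, so
$\|\Gamma(g_1,g_2)\|_*\le C\|g_1\|_*\|g_2\|_*$ with $C$ independent of $k$. For large
$k$, the map $p\mapsto-[\Gamma(b,b)+\Gamma(p,p)]/2w_n$ is thus a contraction on a
ball of radius $O(k^{-1/2})$. Its fixed point solves Eq.~\eqref{eq:fixed} exactly,
and is $O(k^{-1/2})$ in $C^1(\bar D)$. Equations~\eqref{eq:nu}, \eqref{eq:a}
and~\eqref{eq:gradb} now give
\begin{equation}
|\nu^2-2\mu^2|\le4\epsilon+O(k^{-1/2}).
\end{equation}
Taking $\epsilon$ small and then $k$ large gives the required uniformity.

\emph{Continuation through the shell.} The atoms also explore the outer side of
$\Sigma'$, so the solution must extend across it. The functions
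$V_2\in C^{4,1/2}(\bar D)$ and $d\in C^{3,1/2}(\bar D)$ solve
\begin{equation}
\nabla^2V_2=2\left(|\nabla b|^2+|\nabla d|^2+d\right),\qquad\nabla^2d=1,\qquad
V_2=\partial_nV_2=0\ \text{on }\Sigma'.
\end{equation}
We use Morrey's theorem~\cite{Morrey}. A solution of an analytic elliptic system,
with analytic boundary conditions on an analytic boundary, is analytic up to the
boundary if the complementing condition holds and its derivatives up to the orders
given by the Douglis--Nirenberg weights are H\"older continuous. Here the weights
are $(3,2)$ for the unknowns $(V_2,d)$, $(-1,0)$ for the equations and $(-3,-2)$ for
the boundary conditions. The principal symbol is triangular with determinant
$|\xi|^4$, so the system is elliptic.

To check the complementing condition, freeze $\nabla d$ at a boundary point, with
tangential part $\mathbf d_\parallel$ and normal part $d_n$. The principal
linearised equations are $\nabla^2\dot d=0$ and
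$\nabla^2\dot V_2=4\nabla d\cdot\nabla\dot d$. Their decaying solutions in the
half-space $n<0$, with tangential wavevector $\xi\ne0$, are
\begin{equation}
\dot d=c_1e^{i\xi\cdot s+|\xi|n},\qquad
\dot V_2=\left[c_2+2c_1\left(d_n+i\,\mathbf d_\parallel\cdot\xi/|\xi|\right)n\right]
e^{i\xi\cdot s+|\xi|n}.
\end{equation}
Because $d_n=w_n+O(k^{-1/2})>0$, the conditions $\dot V_2=\partial_n\dot V_2=0$ at
$n=0$ force $c_1=c_2=0$. This is the complementing condition. Hence $V_2$, $d$ and
$u_2$ extend analytically across $\Sigma'$, and their equations continue to hold
there. This proves Lemma~\ref{lem:valley}. \done

\subsection{The thin-shell limit}

The effective motion of a tightly constrained particle is well
understood~\cite{daCosta,Moller,Wachsmuth}. We give a direct proof of the version we
need, which includes the anharmonic terms. Let $\mathcal T$ be the tube $|n|<\ell$
over the interior of a surface $\Sigma'$.

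\begin{lemma}
\label{lem:thin}
Let $V_2,V_1,V_0$ be analytic near $\Sigma'$, with $V_2$ as in
Eq.~\eqref{eq:valley} and $V_1=-\nu/2$ on $\Sigma'$. Put
$H_\lambda=-\frac12\nabla^2+\lambda^2V_2+\lambda V_1+V_0$. There is an analytic
function $W$ on $\Sigma'$, independent of $V_0$, such that the following hold for
$H'=-\frac12\nabla_\Sigma^2+V_0|_{\Sigma'}+W$, small $\ell$ and $\lambda\to\infty$.
\begin{enumerate}
\item[(i)] For smooth $\chi$ vanishing near the edge there is
$\Psi_\lambda\in C_c^\infty(\mathcal T)$, linear in $\chi$, such that
$\Psi_\lambda-\chi\varphi$ and $H_\lambda\Psi_\lambda-(H'\chi)\varphi$ have norms
$O(\lambda^{-1/2})$.
\item[(ii)] Each Dirichlet eigenvalue of $H_\lambda$ in $\mathcal T$ tends to the
corresponding eigenvalue of $H'$, and the Gross--Pitaevskii energy converges
likewise.
\end{enumerate}
\end{lemma}

\emph{Proof.} Let $G=(\lambda/\pi)^{1/4}e^{-\lambda\Phi-\sigma}$, with
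\begin{equation}
\Phi=\tfrac12\nu n^2+\sum_{j=3}^6\Phi_j(s)n^j,\qquad
\sigma=-\tfrac14\ln\nu+\sum_{j=1}^4\sigma_j(s)n^j .
\end{equation}
Then $H_\lambda G=AG$, where $A=\lambda^2A_2+\lambda A_1+A_0$ and
\begin{equation}
\begin{gathered}
A_2=V_2-\tfrac12|\nabla\Phi|^2,\qquad
A_1=V_1+\tfrac12\nabla^2\Phi-\nabla\Phi\cdot\nabla\sigma,\\
A_0=V_0+\tfrac12\nabla^2\sigma-\tfrac12|\nabla\sigma|^2 .
\end{gathered}
\end{equation}
By assumption $A_2=O(n^3)$ and $A_1=O(n)$. The coefficient of $n^j$ in $A_2$ is
$-j\nu\Phi_j$ plus terms involving only earlier coefficients. Once $\Phi$ is fixed,
the same is true of $A_1$ and $\sigma_j$. We can therefore choose the coefficients
in turn, uniquely, so that
\begin{equation}
A_2=n^6+O(n^7),\qquad A_1=n^4+O(n^5).
\end{equation}
Uniqueness makes $\Phi$ and $\sigma$ independent of the local sign of $n$. We define
$W=(A_0-V_0)|_{n=0}$, and take $\ell$ so small that $A_1,A_2\ge0$ and
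$\Phi,V_2\ge cn^2$ in $\mathcal T$, with $c>0$. For $V_2=n^2/2$ and $V_1=-1/2$,
this gives da Costa's potential $W=-(\kappa_1-\kappa_2)^2/8$, where $\kappa_{1,2}$
are the principal curvatures.

For (i), let $\tilde\chi=\chi+\chi_2n^2$ with
$\chi_2=-\nabla_\Sigma\nu\cdot\nabla_\Sigma\chi/4\nu$. We have
\begin{equation}
H_\lambda(G\tilde\chi)=G\left[A\tilde\chi-\tfrac12\nabla^2\tilde\chi
+(\lambda\nabla\Phi+\nabla\sigma)\cdot\nabla\tilde\chi\right].
\end{equation}
The choice of $\chi_2$ gives $\nabla\Phi\cdot\nabla\tilde\chi=O(n^3)$. At $n=0$ we
also have $\nabla^2\tilde\chi=\nabla_\Sigma^2\chi+2\chi_2$ and
$\nabla\sigma\cdot\nabla\tilde\chi=\chi_2$. The bracket therefore equals
$H'\chi+O(|n|+\lambda|n|^3+\lambda^2n^6)$. Under the Gaussian weight this error has
norm $O(\lambda^{-1/2})$, as does $G-\varphi$. We obtain $\Psi_\lambda$ by cutting
$G\tilde\chi$ off smoothly near $|n|=\ell$, at an exponentially small cost.

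Used as trial functions, the $\Psi_\lambda$ give the upper bounds in (ii). For the
interaction term we use $\lambda^{-1/2}\int\varphi^4\,\dd n=\sqrt{\nu/2\pi}$.

For the lower bounds, take normalised $\Psi\in H^1_0(\mathcal T)$ whose energies
stay bounded as $\lambda\to\infty$. The potential is at least
$c\lambda^2n^2-C\lambda$, so $\varrho=\sqrt\lambda\,n$ has a bounded second moment.
Writing $\Psi=Gf$ and integrating by parts gives
\begin{equation}
\langle\Psi,H_\lambda\Psi\rangle
=\int_{\mathcal T}G^2\left(\tfrac12|\nabla f|^2+A|f|^2\right)
\ge\int_{\mathcal T}G^2\left(\tfrac12|\nabla f|^2+A_0|f|^2\right).
\label{eq:lower}
\end{equation}
In the coordinates $(s,\varrho)$, the measure $G^2\dd^3r$ tends locally uniformly to
$\sqrt{\nu/\pi}\,e^{-\nu\varrho^2}\dd\varrho\,\dd^2s$, and the normal part of
$|\nabla f|^2$ is $\lambda|\partial_\varrho f|^2$. On each region
$|\varrho|\le\text{const}$, $f$ is therefore bounded in $H^1$ and
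$\partial_\varrho f\to0$. A subsequence converges on all these regions, weakly in
$H^1$ and strongly in $L^2$, to a function $\chi(s)\in H^1_0(\Sigma')$. The moment
bound prevents any loss of norm, so $\|\Psi-\chi\varphi\|\to0$.

Lower semicontinuity in Eq.~\eqref{eq:lower} gives
$\liminf\langle\Psi,H_\lambda\Psi\rangle\ge\langle\chi,H'\chi\rangle$, and Fatou's
lemma treats the quartic term. For the $j$th eigenvalue we apply this to linear
combinations of the first $j$ eigenfunctions, whose limits are orthonormal, and use
the min--max principle. \done

\subsection{Assembling the trap}

We can now prove Theorem~\ref{th:main}. Extend each component of $\Sigma$ that has
an edge by a narrow collar, and call the enlarged surface $\Sigma'$. Apply
Lemma~\ref{lem:valley} to each component. This fixes $\nu$ and gives the first half
of (a).

To form the edges, extend $U$ continuously to $\Sigma'$, and let $U_K$ be a
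polynomial within $1/K$ of $U+K\operatorname{dist}(s,\Sigma)^2$ there. Let
$H_K=-\frac12\nabla_\Sigma^2+U_K$ on $\Sigma'$. As $K\to\infty$, normalised functions
of bounded energy are bounded in $H^1$, and their limit points vanish outside
$\Sigma$. These limits lie in $H^1_0(\Sigma)$, which also supplies trial functions.
Hence the eigenvalues and the Gross--Pitaevskii energy converge to those on
$\Sigma$.

Along a subsequence, the first $N$ eigenfunctions $\chi_j^K$ converge to orthonormal
eigenfunctions $\chi_j$. The convergence is strong in $H^1$, since convergence of the
energies forces convergence of the gradient norms. Let $\vartheta$ be a fixed smooth
cutoff that equals one near $\Sigma$ and vanishes near the edge of $\Sigma'$. Its
derivatives are supported where $\chi_j^K\to0$ in $H^1$, so
\begin{equation}
\|\vartheta\chi_j^K-\chi_j\|\to0,\qquad
\|(H_K-E_j)\,\vartheta\chi_j^K\|\to0 .
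\end{equation}
We fix $K$ large.

Next we choose harmonic functions with $u_1=-\nu/2$ and $u_0=U_K-W$ on $\Sigma'$,
where $W$ is given by Lemma~\ref{lem:thin} with $V_1=u_1$. For a closed component
these are solutions of interior Dirichlet problems, and they extend across the
boundary because the data are analytic. For an open component we take $u_1=-1/2$,
and obtain $u_0$ from the Cauchy--Kovalevskaya theorem with zero normal derivative.
The potential
\begin{equation}
V_\lambda=\left(\lambda^2u_2+\lambda u_1+u_0\right)+(\lambda b)^2+(\lambda d)^2
\end{equation}
has the form~\eqref{eq:V}, except that its ingredients are not yet polynomials.
Lemma~\ref{lem:thin}, with $H'=H_K$ and trial functions $\vartheta\chi_j^K$, shows
that it satisfies (b)--(d) with tolerance $\eta/2$ for small $\ell$ and large
$\lambda$.

It also has the barrier required in (a). On the faces $|n|=\ell$ it is at least
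$c\lambda^2\ell^2-C\lambda$, whereas on $\Sigma$ it is $O(\lambda)$. On the side wall
over the edge of $\Sigma'$ it is at least $-\lambda/2+cK-C$, whereas on the
corresponding component of $\Sigma$ it is at most $-\lambda/2+C$. The constants in
the last comparison are independent of $K$ once $\lambda$ is large.

Finally, fix $\lambda$, and let $\mathcal K$ be the closed tube together with the
enclosed regions. Since $\Sigma$ is unnested, $\mathcal K$ retracts onto a disjoint
union of solid bodies with connected complement and surfaces with edges. Its second
cohomology vanishes, so its complement is connected by Alexander duality. Walsh's
theorem states that a function harmonic near such a compact set is a uniform limit,
on that set, of harmonic polynomials~\cite{Armitage}. We apply it to
$\lambda^2u_2+\lambda u_1+u_0$, to $b$ and to $d-|\mathbf r|^2/6$. This gives an
admissible $V$ as close to $V_\lambda$ on $\mathcal K$ as we please. A sufficiently
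small uniform change of the potential preserves (a)--(d). \done

\section{Tori, M\"obius strips and nested bubbles}
\label{sec:shapes}

Some new shapes need only a few multipoles. Let $\rho$ and $\alpha$ be the
cylindrical radius and azimuth. The polynomial
\begin{equation}
d=\left(\rho^2-1-4z^2\right)^2+4z^2-\tfrac{40}{3}z^4-c
\end{equation}
has $\nabla^2d=16$, so $V=\lambda^2d^2$ is admissible. In the slab $z^2<3/20$ we can
use the meridional coordinates $\rho^2-1-4z^2$ and $2z(1-10z^2/3)^{1/2}$, in which
$d=0$ is a circle of radius $\sqrt c$. For $0<c<3/10$ this is a hollow torus with an
exactly flat floor, made from fields of degree four with no wire through its centre.
On it $|\nabla d|^2=16c\,[1+O(\sqrt c)]$, so the thickness of a slender torus is
already nearly uniform.

For a twisted ribbon, take $0<\tau\ll1$, an integer $j\ge1$, and the harmonic
polynomial
\begin{equation}
Z=\frac{1+\tau}{2}\left[\frac{\rho^2-2z^2-1}{2}+iz\right]
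+\frac{1-\tau}{2}\,\zeta^j\left[\frac{\rho^2-2(j+1)z^2-1}{2}-iz\right].
\end{equation}
With $d+ib=\lambda Z$, the potential $V=\lambda^2|Z|^2$ is admissible. Near the unit
circle we write $\rho-1+iz=(n+il)e^{ij\alpha/2}$, and find
$Z=e^{ij\alpha/2}(n+i\tau l)+O(n^2+l^2)$. Thus
\begin{equation}
V=\lambda^2\left(n^2+\tau^2l^2\right)+\text{cubic and higher terms}.
\end{equation}
The floor is exactly flat along the circle, and the weakly confined direction makes
$j$ half-turns. For $j=1$ this is a narrow M\"obius strip, made from fields of degree
three. In both examples the adiabatic potential $m|\mathbf h|+U_g$ has a flat floor
at finite $\Omega$ too. Wherever $h_x>0$ it is at least $m\Omega$, with equality
precisely when $b=d=0$.

Nested shells are reached by a small modification. Remove a small disc from every
closed component that encloses another. The result is unnested, so
Theorem~\ref{th:main} applies. A point has zero capacity in two dimensions, which
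means that functions vanishing near it are dense in $H^1$. By the variational
principle, the eigenvalues converge to those of the unpunctured surface as the discs
shrink~\cite{Rauch}. This gives the following.

\begin{corollary}
Every surface, including any arrangement of nested tori, can be realised as in
Theorem~\ref{th:main} after making one pinhole in each enclosing component. The
pinholes may be arbitrarily small, and the first $N$ levels can be brought within
$\eta$ of those of the unpunctured surface.
\end{corollary}

Because the geometric potential has been cancelled, only the intrinsic metric
enters $H_\Sigma$. We can therefore also simulate geometries that have no smooth
isometric embedding in space, such as a flat torus, a closed hyperbolic surface or
a Klein bottle.

\begin{corollary}
Let $\mathcal M$ be any closed connected Riemannian surface, and $U$ a continuous
function on it. For any $N$ and $\eta$ there is an admissible thin-shell trap whose
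first $N$ levels, in the sense of Theorem~\ref{th:main}(b), are within $\eta$ of
those of $-\frac12\nabla^2_{\mathcal M}+U$. If $\mathcal M$ is orientable, the shell
is closed and has no pinhole.
\end{corollary}

\emph{Proof.} If $\mathcal M$ is not orientable, remove a small disc as above. The
surface then embeds smoothly in the cell, and after scaling down the embedding
shortens all lengths. The Nash--Kuiper theorem says that such an embedding is a
uniform limit of $C^1$ isometric embeddings~\cite{Nash,Kuiper}. Approximate one of
these in $C^1$ by an analytic embedding, including a narrow collar beyond any edge.
The induced metric is uniformly close to the given one, so the first $N$ eigenvalues
are close by the min--max principle. Now apply Theorem~\ref{th:main}. \done

Two features of the construction, the oscillating rf phase and the pinholes, respond
to real obstructions.

\begin{proposition}
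Let $V=u+b^2+d^2$ obey the equations in~\eqref{eq:V} near $\bar D$, and suppose that
$V=0$ and $\nabla V=0$ on the connected boundary $\Sigma$ of $D$.
\begin{enumerate}
\item[(i)] If the shell is on resonance ($d=0$ on $\Sigma$) and $\partial_n^2V$ is a
positive constant on $\Sigma$, then $\Sigma$ is a sphere.
\item[(ii)] If $\Sigma$ is a sphere and $V\not\equiv0$, then $V>0$ throughout $D$. In
particular, there is no second shell of the same depth inside it.
\end{enumerate}
\end{proposition}

\emph{Proof.} In (i), the divergence theorem gives
$0=\int_D\nabla^2V=2\int_D|\nabla b|^2$, so $b$ is constant and
$\partial_n^2V=2|\nabla d|^2$ on $\Sigma$. Thus $d$ has a constant Laplacian,
vanishes on $\Sigma$, and has a constant nonzero normal derivative. By Serrin's
theorem this is possible only on a ball~\cite{Serrin}. In (ii),
\begin{equation}
\nabla^4V=4\sum_{i,j}\left[(\partial_i\partial_jb)^2+(\partial_i\partial_jd)^2\right]
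+2(\nabla^2d)^2\ge0 .
\end{equation}
The Green function of $\nabla^4$ on a ball, with vanishing boundary value and normal
derivative, is strictly positive~\cite{Boggio}. Hence $V>0$ in $D$ unless
$V\equiv0$. \done

\section{Outlook and conclusion}
\label{sec:conclusion}

We have shown that the shape, topology and surface potential of a bubble can be
chosen freely, and its thickness kept uniform, with the same single-frequency
technique that has been used in orbit. Within the model~\eqref{eq:H}, this answers
the question of Ref.~\cite{Lundblad} about nested tori, M\"obius strips and lattices
on bubbles. It also shows that field design alone can reduce the inhomogeneities of
a shell below any tolerance, without light or further frequencies.

These are existence results, and they do not establish that a given shape is
practical. We have not bounded the multipole orders or currents, which may grow very
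quickly with the complexity of the surface and the accuracy required. The limits are
taken in the order $\omega\to\infty$, $\Omega\to\infty$, $\lambda\to\infty$, from
innermost to outermost. In a real atom the nonlinear Zeeman effect restricts
$\omega$, and at finite $\omega$ the corrections to the rotating-wave approximation
must be included in the design~\cite{Cassus}. The traps are local wells, so the
potential may be lower elsewhere in the cell, and we have not addressed loading.
Interactions have been treated only through the mean-field ground-state energy in
the scalar potential. The effect of a pinhole on the spectrum vanishes only
logarithmically with its size, and a pinhole may pin vortices.

The explicit torus and M\"obius ribbon of section~\ref{sec:shapes} involve only low
multipoles, and are natural starting points for coil design. Microgravity would help
here by removing the coupling gradient otherwise needed to support the atoms.
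Several questions remain. What is the smallest multipole order that gives a
homogeneous shell of genus two? Can two non-spherical shells be nested without a
pinhole at a single frequency? Can the rf phase also supply a prescribed gauge field
on the surface? Progress on these would bring the vortex physics of general curved
manifolds closer to experiment.

\end{document}
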